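\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathrm N}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
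\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Reg}{Reg}

\title{Heegner points and second derivatives along Hida families over arbitrary totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula of Bertolini--Darmon, extended to totally real fields $F$ by Mok and Ishikawa, expresses the second derivative of the central $p$-adic $L$-function of a Hida family at an exceptional zero through the logarithm of a Heegner point. These extensions require $p$ to be odd and inert, and require a second multiplicative prime when $[F:\Q]$ is odd. We prove the formula for every $F$ and every $p$, in every direction of the weight space, with no auxiliary prime and with the exact constant. The Hessian is non-zero precisely in analytic rank one. In odd degree the family need not come from a definite quaternion algebra, and we obtain the square root of its $p$-adic $L$-function as the ratio of two families of Heegner points. We also treat any number of exceptional primes in analytic rank at most one.
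\end{abstract}

\tableofcontents

\section{Introduction}

For an elliptic curve over $\Q$ with split multiplicative reduction at $p$ and sign $-1$, Bertolini and Darmon \cite{BD3} showed that the second derivative of the two-variable $p$-adic $L$-function along the central line is a rational multiple of the squared logarithm of a Heegner point. Mok \cite{Mo1} carried this over to a totally real field $F$, and Ishikawa \cite{Is} to abelian varieties of ${\rm GL}(2)$-type. They take $p$ odd and inert in $F$, differentiate in the parallel direction, and obtain the formula up to a non-zero algebraic constant. When $[F:\Q]$ is odd, they also need a second multiplicative prime, in order to transfer the family to a definite quaternion algebra. As far as we know, this last hypothesis has been removed only for $F=\Q$ (\cite{Mo1}, \cite{Mo2}). Here we remove all these restrictions and compute the constant.

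Let $F$ be a totally real field of degree $d$ and let $p$ be any prime number. Let $f$ be a Hilbert newform over $F$ of parallel weight $2$, level $\fn$, trivial character and sign $\epsilon_f$. Let $S$ be a set of primes above $p$ at which $f$ is ordinary, with unit roots $\alpha_v$. Nothing is assumed at the other primes above $p$. Put
\[
E=\{v\in S\mid \alpha_v=1\},\qquad e=\#E,\qquad
\cE=\prod_{v\in S\setminus E,\ v\mid\fn}(1-\alpha_v^{-1})\prod_{v\in S,\ v\nmid\fn}(1-\alpha_v^{-1})^2\neq0 .
\]
We suppose $e\ge1$. Then $f$ has an associated abelian variety $A/F$, and $E$ is the set of primes in $S$ where $A$ has split multiplicative reduction.

The $S$-ordinary Hida family of $f$ with trivial central character has local coordinates $\lambda=(\lambda_v)_{v\in S}$, where $\lambda_v:\cO_v^\times\to\overline\Q_p$ is a continuous homomorphism. The weight $(k_\sigma)$ corresponds, up to an irrelevant sign, to $\lambda_v=\sum_{\sigma\mid v}\frac{k_\sigma-2}2\log_p\circ\sigma$. Let $L_p(\lambda)$ be the central $p$-adic $L$-function of the family, and let $\Omega_f$ be the period that normalizes it at $f$ (Definition \ref{defLp}). For $v\in E$, the $v$-adic uniformization of $A$ turns $\lambda_v$ into a logarithm on $A(F_v)$. We write $\langle\ ,\ \rangle$ for the $f$-component of the N\'eron--Tate pairing over $F$. Both are normalized by one polarization (Section \ref{unif}).

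\begin{thm}[see Theorem \ref{main}]\label{A}
Suppose that $E=\{\fp\}$ and $\epsilon_f=-1$. If $L'(1,f)\ne0$, then for any non-torsion point $P\in A(F)$,
\begin{equation}\label{intro}
L_p(\lambda)=\cE\cdot\frac{L'(1,f)}{\Omega_f\,\langle P,P\rangle}\cdot\lambda_\fp(P)^2+(\text{terms of degree}\ge3).
\end{equation}
If $L'(1,f)=0$, then $L_p$ has no terms of degree $\le2$. For each embedding $\sigma$ above $\fp$, the derivative $\partial^2L_p/\partial k_\sigma^2$ is non-zero at $f$ if and only if $L'(1,f)\neq0$.
\end{thm}

For an elliptic curve with Tate period $q$, one has $\lambda_\fp(P)^2=\lambda_\fp(\widetilde P)^2/\ord_\fp(q)$, where $\widetilde P\in F_\fp^\times$ lifts $P$ and $\lambda_\fp$ is extended by $\lambda_\fp(q)=0$. The main formula of \cite{Is} is the restriction of \eqref{intro} to parallel weights, for $p$ inert. Its quadratic character is absorbed by twisting $f$. That restriction can vanish although $P$ has infinite order (Remark \ref{example}).

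When $e\ge2$, which can happen as soon as $p$ has several prime factors in $F$, all second derivatives vanish. The square of the logarithm is then replaced by the square of a form $\Pf(\lambda)$ of degree $e$, defined by Galois cohomology (Definition \ref{defPf}).

\begin{thm}[see Theorem \ref{main}]\label{B}
Suppose that $\epsilon_f=(-1)^e$. Then $L_p$ vanishes to order at least $2e$ at $f$. If $r=\ord_{s=1}L(s,f)\le1$, its term of degree $2e$ is
\[
\cE\cdot\frac{L^{(r)}(1,f)}{\Omega_f\Reg}\cdot\Pf(\lambda)^2,
\]
where $\Reg=1$ if $r=0$ and $\Reg=\langle P,P\rangle$ if $r=1$.
\end{thm}

For the opposite sign the interpolated central values vanish. When $e\geq2$, we do not prove that $\Pf\ne0$, and we obtain no exact formula for $r\ge2$.

We outline the proof. Both theorems are deduced from the following identity, which holds in any rank and to all orders in the weight variables away from $v$.

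\begin{thm}[see Theorem \ref{family}]\label{C}
Suppose that $\epsilon_f=(-1)^e$. Let $v\in E$ and let $I_v$ be the ideal generated by the coordinates of $\lambda_v$. There are a family $\z$ of Heegner classes over the locus $\lambda_v=0$ and a unit $u$, with explicit value at $f$, such that
\[
L_p\equiv u\cdot(\log_{\lambda_v}\z)^2\pmod{I_v^3}.
\]
\end{thm}

For even $d$, a square root of $L_p$ is a sum over CM points on a definite quaternion algebra, and we differentiate it by the indefinite integrals of \cite{BD3}, \cite{Is}. For odd $d$ we take two families of Heegner points, attached to two CM fields. They turn out to be proportional, in the spirit of the Gross--Kohnen--Zagier theorem. The \emph{complex} Gross--Zagier formula, applied at the weight two points of the family, gives
\[
\sqrt{L_p}=(\text{unit})\cdot\frac{\text{Heegner family of a field in which $v$ splits}}{\text{Heegner family of a field in which $v$ is inert}} .
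\]
No non-vanishing of $p$-adic heights or of $L$-invariants is needed. Both families vanish at $f$, and we compute their leading terms locally at $v$ (Propositions \ref{lawB} and \ref{lawC}).

The families of Heegner points are those of Howard \cite{Ho}; see also \cite{LV}, \cite{Di1}. Proposition \ref{lawB} adapts the specialization argument of \cite{BD1}. Proposition \ref{lawC} uses improved factorizations and local duality, following ideas of \cite{GS}, \cite{Ve}, \cite{Cas}. The induction proving Theorem \ref{B} is modelled on \cite{BD2}, with weight variables in place of admissible primes. Pfaffian regulators also occur in the conjecture of \cite{Di1} on leading terms of Heegner classes. Closest to Theorem \ref{B} is the work of Hern\'andez and Molina \cite{HM}. For elliptic curves, they bound the order of vanishing of quaternionic square-root $p$-adic $L$-functions and express the leading term by the plectic points of \cite{FG}, which are local objects. Our classes $\kappa_T$ are akin to the classes of \cite{Fo}.

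\begin{notation}
We fix an isomorphism $\mathbb C\cong\overline\Q_p$ and a sufficiently large finite extension $L/\Q_p$ with integers $\cO$. We write $\cO_v$, $\varpi=\varpi_v$ and $\N v$ for the integers, a uniformizer and the residue cardinality of $F_v$. Characters of local Galois groups are identified with characters of multiplicative groups, with arithmetic Frobenius corresponding to a uniformizer.

For a finite module over a complete noetherian local $L$-algebra $R$ with residue field $L$, Galois cohomology means the inverse limit over artinian quotients (with restricted ramification in the global case). Thus $H^1(k,R(1))=\widehat{k^\times}\otimes R$ for a $p$-adic field $k$, and $\ord$ denotes the normalized valuation on this module.

We use the following two results throughout.
\begin{itemize}
\item[(KL)] Suppose that a newform of parallel weight $2$ and trivial character has analytic rank $r\le1$, and that $d$ is odd or some prime divides its level exactly once. Then its Bloch--Kato Selmer group has dimension $r$ and is spanned by rational points (\cite{KL}, \cite[Theorem A]{Zh}, \cite{Ne1}, \cite{YZZ}).
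\item[(FH)] If a quadratic twist of $f$ has sign $+1$, there are infinitely many quadratic twists with non-zero central value whose characters agree with the given one at a prescribed finite set of places (\cite[Theorem B]{FH}).
\end{itemize}
\end{notation}

\section{Logarithms and regulators}

This section defines the logarithm and the regulator in the main theorems, and proves two lemmas in Galois cohomology.

\subsection{Uniformization and logarithms}\label{unif}

Fix a polarization of $A$. For a module $W$ over an order in the Hecke field $\Q(f)$, the \emph{$f$-part} is the summand of $W\otimes L$ on which $\Q(f)$ acts through its given embedding. Let $V$ be the $f$-part of $T_pA$, with the Weil pairing. Since $f$ has no complex multiplication, $V$ is absolutely irreducible over every quadratic extension of $F$.

Let $v\in E$ and write $A/F_v=(\mathbb G_m\otimes Y)/\Pi$. The valuation gives $\Pi_\Q\cong Y_\Q$, and the polarization gives $\Pi_\Q\cong Y_\Q^\vee$. Together they define the positive definite \emph{monodromy form} on $Y_\Q$. Choose a vector $y_v$ of norm $1$ in the $f$-part of $Y$. It provides dual bases of the two ends of an exact sequence
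\[
0\to V^+=L(1)\to V\to V^-=L\to0,
\]
whose class $q_v\in\widehat{F_v^\times}\otimes L$ satisfies $\ord q_v=1$. In particular $H^0(k,V)=H^2(k,V)=0$ for all finite $k/F_v$. We have $H^1_f(F_v,V)=(\widehat{F_v^\times}\otimes L)/Lq_v$, and projection to $V^-$ induces
\[
\sg_v:H^1(F_v,V)/H^1_f(F_v,V)\xrightarrow{\ \sim\ }\fw_v:=\{\lambda\in\Hom_{\rm cont}(F_v^\times,L)\mid\lambda(q_v)=0\}.
\]
Restriction identifies $\fw_v$ with $\Hom_{\rm cont}(\cO_v^\times,L)$. So a weight direction $\lambda_v$ is a linear form on $H^1_f(F_v,V)$, and $\lambda_v(P)$ is its value on the Kummer class of $P$. The local Tate pairing $(\ ,\ )_v$ is symmetric. We fix its overall sign, independently of $v$, so that $(c',c)_v=\sg_v(c')(c)$ for $c\in H^1_f$. Choose a linear section $s_v:\fw_v\to H^1(F_v,V)$ of $\sg_v$ with isotropic image.

\subsection{Local deformations}

Let $\nu:F_v^\times\to R$ be a continuous homomorphism. The obstruction to deforming a class is a cup product, so local class field theory gives:
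\begin{equation}\label{obs}
z\in\widehat{F_v^\times}\otimes R\ \text{ lifts to }\ H^1\bigl(F_v,(R[\ep]/\ep^2)(1+\ep\nu)(1)\bigr)\iff\nu(z)=0 .
\end{equation}

\begin{lem}\label{local}
Let $0\to\mathbb V^+\to\mathbb V\to\mathbb V^-\to0$ deform the sequence of Section \ref{unif} over $L[[\ep]]$, with characters $\beta^{-1}(1)$ on $\mathbb V^+$ and $\beta$ on $\mathbb V^-$. Suppose $\beta\equiv1+\ep\lambda\pmod{\ep^2}$ with $\lambda\ne0$. Then $\lambda\in\fw_v$. If $\kappa\in H^1(F_v,\mathbb V)$ and $\ep\kappa$ is the image of $z\in H^1(F_v,\mathbb V^+)$, then the reductions modulo $\ep$ satisfy
\[
\sg_v(\kappa_0)=-\ord(z_0)\lambda,\qquad (s_v\lambda,\kappa_0)_v=0 .
\]
\end{lem}
\begin{proof}
The class of $\mathbb V$ lifts $q_v$, so $2\lambda(q_v)=0$ by \eqref{obs}. Since $z_0$ dies in $H^1(F_v,V)$, we have $z_0=aq_v$ with $a=\ord z_0$. Let $m\in\mathbb V$ lift the basis of $\mathbb V^-$. For a suitable cocycle representing $z$, the cocycle $\sigma\mapsto z(\sigma)-a(\sigma-1)m$ is divisible by $\ep$, and the quotient represents $\kappa$. Its image in $V^-$ is $-a\lambda$.

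Let $W$ be the space of all $\kappa_0$ arising in this way. It is isotropic, because $\mathbb V^+$ is isotropic and $H^2(F_v,L[[\ep]](1))$ is torsion free. Since $H^2(F_v,\mathbb V^+)\cong L$, the image of $H^1(F_v,\mathbb V^+)$ in $H^1(F_v,V^+)$ has codimension one. By \eqref{obs} it is $\ker\lambda$. Hence $W$ contains the kernel of $\lambda$ on $H^1_f$. Lifting $q_v$, we also find $s\in W$ with $\sg_vs=\lambda$. Then $0=(s,s)_v=2\lambda(s-s_v\lambda)$, so $s_v\lambda\in W$.
\end{proof}

\subsection{The regulator}

This subsection is needed only when $e\ge2$. Let $\Sel=H^1_f(F,V)$, and let $\Sel^E$ be the Selmer group with no condition at $E$. Assume $r=\dim\Sel\le1$, and let $P$ be a basis if $r=1$. By Poitou--Tate duality, the image $\fw^0$ of $\sg:\Sel^E\to\fw=\bigoplus_{v\in E}\fw_v$ is the annihilator of $\Sel$. For $c,c'\in\Sel^E$ put
\[
\omega(\sg c',\sg c)=\sum_{v\in E}(s_v\sg_vc',c)_v .
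\]
The right side is skew-symmetric, because $\sum_v(c,c')_v=0$ and both $H^1_f$ and $s_v\fw_v$ are isotropic. So it defines an alternating form on $\fw^0$. Extend it to an alternating form $\omega$ on $\fw$.

\begin{defn}\label{defPf}
Let $\mathcal N(\lambda)$ be the alternating matrix with entries $\omega(\lambda_v,\lambda_w)$ for $v,w\in E$, bordered, if $r=1$, by a column with entries $\lambda_v(P)$. For $T\subset E$ with $\#T+r$ even, let $\Pf_T$ be the Pfaffian of the matrix obtained by deleting the indices in $E\setminus T$. We put $\Pf(\lambda)=\Pf_E$.
\end{defn}

Another extension of $\omega$ changes $\mathcal N$ by elementary row and column operations. Another choice of $s_v$ changes $\omega$ by an alternating form on $\fw_v$, which does not change $\mathcal N$. So $\Pf^2$ is well defined. For $e=r=1$ it is $\lambda_\fp(P)^2$.

Suppose all $\lambda_v\ne0$. Call $c\in\Sel^E$ a \emph{$T$-class} if $\sg_vc=a_v\lambda_v$ for scalars $a_v$ that vanish for $v\notin T$, and if the numbers $b_v=(s_v\lambda_v,c)_v$ vanish for $v\in T$.

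\begin{lem}\label{linear}
\begin{enumerate}
\item Let $c$ be a $T$-class, with $\#T+r$ odd. For $v\in T$ and $w\in E\setminus T$ we have $b_w\Pf_{T\setminus v}=\pm a_v\Pf_{T\cup w}$.
\item Suppose that $e+r$ is even and that for every $w\in E$ there is an $(E\setminus w)$-class with $b_w\ne0$. Then $\Pf_E\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
The linear form $\mu\mapsto\sum_v(s_v\mu_v,c)_v-\omega(\mu,\sg c)$ vanishes on $\fw^0$. So it is evaluation at an element $xP$ of $\Sel$. Also $\sum a_v\lambda_v(P)=0$. Thus $\mathcal N\binom ax=\binom b0$, where the last coordinate is omitted if $r=0$. For (1), restrict this equation to $T\cup w$ and the border, multiply by the Pfaffian adjugate, and take the $v$-th coordinate. In (2), the image of $\mathcal N$ contains $L^E$. Its corank is at most $1$ and is even, hence zero.
\end{proof}

\section{Hida families on quaternion algebras and Heegner cycles}

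\subsection{Basic definitions}

Fix a prime $\fr\nmid2p\fn$ of $F$, unramified over $\Q$. Let $\psi$ be a totally even and $\eta$ a totally odd Hecke character of order at most $2$. We call $(\psi,\eta)$ \emph{admissible} if the conductors are coprime, and both characters are unramified at $E$ and trivial at all other primes dividing $p\fn\fr$. Fix such a pair. Let $K$ be the CM field cut out by $\psi\eta$, and let $H$ be the torus $K^\times/F^\times$. The character $\chi=\psi\circ\N_{K/F}$ is unramified, and
\[
L(s,f/K,\chi)=L(s,f,\psi)L(s,f,\eta).
\]

For $T\subset E$ put $T^*=T\cup(S\setminus E)$. Let $\mathbb B_T$ be the quaternion algebra over $\A_F$ ramified at the real places and at the primes of $E\setminus T$ that are inert in $K$. Let $G=\mathbb B_{T,f}^\times/\A_{F,f}^\times$. We call $T$ \emph{definite} if the number of ramified places is even, and \emph{indefinite} otherwise. An open compact subgroup of $G$ defines a finite Shimura set in the first case. In the second it defines a Shimura curve over $F$, compactified if $F=\Q$.

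Let $\Sigma^\circ\subset G$ come from the units of an Eichler order of reduced discriminant $\fn$, with the principal congruence subgroup at $\fr$. The latter is torsion free, so all levels below are neat. For $n\ge1$ define $\Sigma_n$ by replacing the component at each $v\in T^*$ by the image of
\[
\bigl\{\mat abc{a'}\in{\rm GL}_2(\cO_v)\bigm| c\equiv0,\ a\equiv a'\pmod{\varpi^n}\bigr\}.
\]
Let $X^\circ$ and $X_n=X_{T,n}$ be the corresponding sets or curves, and $J^\circ$, $J_n$ the Jacobians.

For $v\in T^*$ and $0\ne a\in\cO_v$, the operator $U_a$ sends a point $x$ to $\sum_{b\bmod a}x\mat ab01$. Let $U=\prod_{v\in T^*}U_{\varpi_v}$ and let $\mathbf e$ be its ordinary projector. Put $M_n=\mathbf e\,\cO[X_n]$ or $\mathbf e(T_pJ_n\otimes\cO)$, and $M_T=\varprojlim M_n$. This is a module over $\Lambda_T=\cO[[\prod_{v\in T^*}\cO_v^\times]]$. For a prime $\mathfrak l\nmid p\fn\fr$, the operator $\mathsf t=\mathrm T_{\mathfrak l}^2-(\N\mathfrak l+1)^2$ makes divisors have degree zero on every component, and its eigenvalue on $f$ is non-zero. We fix one such operator.

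\subsection{Hida deformation}

Let $\mathbf T$ be the $\Lambda_T[1/p]$-algebra of endomorphisms of $M_T[1/p]$ generated by the $\mathrm T_{\mathfrak l}$ and the averaging idempotent of ${\rm PGL}_2(\cO_F/\fr)$. The form $f$ defines a maximal ideal $x_0$, at which the idempotent is $1$. Let $\M_T$ be the completion of $M_T[1/p]$ at $x_0$. Let $R_T$ be the completion of $\Lambda_T[1/p]$ at the augmentation ideal. It is the power series ring in the coordinates of $(\lambda_v)_{v\in T^*}$, with $a\in\cO_v^\times$ corresponding to $\exp\lambda_v(a)$.

If $T$ is definite, let $\varphi^\circ$ be the function on $X^\circ$ attached to $f$, spherical at $\fr$, with $\sum\varphi^\circ(x)^2=1$. If $T$ is indefinite, let $\varphi^\circ$ be the element of the $f$-part of $\Hom(J^\circ,A)$, spherical at $\fr$, whose composite with its adjoint is $1$. It is unique up to sign, and it respects Weil pairings, heights and monodromy forms on the corresponding factor of $J^\circ$. The ordinary stabilization of $\varphi^\circ$ is
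\[
\varphi_T=\prod_{v\in S,\ v\nmid\fn}\bigl(1-\alpha_v^{-1}\mat100{\varpi_v}\bigr)\varphi^\circ .
\]

\begin{prop}\label{hida}
\begin{enumerate}
\item $\M_T$ is free over $R_T$, and $\varphi_T$ identifies its closed fibre with $L$ or $V$. The Hecke operators act by scalars. In particular the $U_a$ define characters $\ba_v:F_v^\times\to R_T^\times$.
\item For $v\in T$, the quotient $\M_T/I_v$ is the module defined in the same way with Iwahori level at $v$. Classes coming from maximal level at $v$ vanish in it, and $\ba_v\equiv1\pmod{I_v}$.
\item For $T$ indefinite and $v\in T^*$, there is an exact sequence of $G_{F_v}$-modules $0\to\M_T^+\to\M_T\to\M_T^-\to0$. Its ends are free of rank one, with characters $\ba_v^{-1}(1)$ and $\ba_v$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Hida's control theorem \cite{Hi}: $M_T$ is finite projective over $\Lambda_T$, and its coinvariants are the ordinary modules of lower level. The proof works prime by prime. Indeed, the diamond operators act freely, $U_\varpi$ lowers the level from $\Gamma_0(v^{n+1})$ to $\Gamma_0(v^n)$, and $\mathbf e$ kills $H_0$ and $H_2$ of the curves. For $F=\Q$ the statement holds after localizing at $x_0$, which removes the cusps.

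By multiplicity one, $\M_T$ is therefore free of rank $1$ or $2$, with the stated fibre. In rank $2$, each eigenspace of a complex conjugation has rank one and is a faithful Hecke module, since all Galois representations at finite level are odd. So $\mathbf T$ acts by scalars. The $U_a$ do so by Schur's lemma.

For (2), the module of maximal level at $v$ vanishes at $x_0$, by control and Nakayama's lemma. Hence on $\M_T/I_v$ the operator $-U_\varpi$ equals the Atkin--Lehner involution. As $\alpha_v=1$, we get $U_\varpi=1$.

For (3), take the saturated ordinary filtration $M_n^+\subset M_n$ (\cite{Wi}, applied to twists) and pass to the limit. The two characters are distinct at $x_0$, so the sequence splits as a sequence of $R_T$-modules. The ranks can be read off from $V$.
\end{proof}

For $v\in E$ we always use bases of $\M_T$ (definite case) and of $\M_T^+(-1)$ that reduce to $\pm1$ and $\pm y_v$. We call them \emph{normalized}. We write $a\sim b$ if $a=ub$ for a unit $u$ with constant term $\pm1$.

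\subsection{Heegner cycles}\label{cycles}

Let $v\mid p\fn\fr$ be split in $\mathbb B_T$. Write $\cO_{K,v}=\cO_v\vartheta+\cO_v$, with $\vartheta=(1,0)$ if $v$ splits in $K$. Identify the column vector $(x,y)$ with $x\vartheta+y$, and embed $K_v$ in ${\rm M}_2(F_v)$ by multiplication. For split $v$, the element $(a,1)$ becomes $\iota(a)=\mat a{a-1}01$. At the other primes, embed $\cO_{K,v}$ in the maximal order.

Choose a point of infinite level fixed by $K^\times$, and write $[g]$ for its translate by $g\in G$. In the indefinite case, $h\in H(\A_f)$ acts through class field theory by $[g]\mapsto[hg]$. Put $g_n=\prod_{v\in T^*}\mat{\varpi_v^n}001$ and
\[
Z_n=\sum_h\chi(h)[hg_n],\qquad h\in H(F)\backslash H(\A_f)/(H(\A_f)\cap g_n\Sigma_ng_n^{-1}).
\]
Define $Z^\circ$ on $X^\circ$ in the same way, with $1$ in place of $g_n$.

At $v\in T^*$ the stabilizer is the unit group of $\cO_{(n)}=\cO_v+\varpi^n\cO_{K,v}$. Moreover $g_n^{-1}(1+b\varpi^n\vartheta)g_n\equiv\mat1b01\pmod{\varpi^n}$. So raising the conductor at $v$ by one step and taking the trace amounts to applying $U_{\varpi_v}$. For definite $T$ we may thus define
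\[
\z_T=\lim U^{-n}\mathbf eZ_n\in\M_T=R_T .
\]
For indefinite $T$, the Kummer classes $c_n$ of $U^{-n}\mathbf e\,\mathsf t[g_n]$ are compatible under corestriction. For a continuous character $\xi$ of the Galois group of their tower over $K$, twisted corestriction and division by $\mathsf t$ give $\z_T(\xi)\in H^1(K,\M_T\otimes\xi)$. We put $\z_T=\z_T(\chi)$.

By the Skolem--Noether theorem, the base point is unique up to $H(\A_f)$ and, for curves, conjugation over $F$. If we only require it to be fixed by $K^\times$ acting away from a ramified prime $v$, it may also move by $\mathbb B_v^\times$. These changes affect $\z_T$ only by a sign or by ${\rm Gal}(K/F)$.

For split $v\in T^*$, separate the units from the non-units among the residues modulo $\varpi^n$. In the $v$-component this gives
\begin{equation}\label{improved}
\sum_{b\in(\cO_v/\varpi^n)^\times}U_b^{-1}[\iota(b)g_n]=U_\varpi^n[1]-U_\varpi^{n-1}[\iota(\varpi)] .
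\end{equation}
The same holds after left translation. Put $\xi_v=\xi\circ\iota$. If $\xi_v\ba_v$ is unramified, we may therefore replace the $v$-component of $g_n$ by $1$, and drop $U_\varpi^{-n}$ and the sum over $\iota(\cO_v^\times)$, at the cost of the factor $1-(\xi_v\ba_v)(\varpi)^{-1}$.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $v\in T$ is inert in $K$, then $\z_T$ vanishes modulo $I_v$.
\item If all $v\in T$ split in $K$, then $\varphi_T(\z_T)=\cE\prod_{v\in T}(1-\psi(v))\cdot\varphi^\circ(Z^\circ)$.
\item For $T$ indefinite, the classes $c_n$ and $\z_T(\xi)$ lift, locally at every prime above $T^*$, to the cohomology of $M_n^+$ and $\M_T^+\otimes\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) At Iwahori level, the $H(F_v)$-orbit of $[g_1]$ consists of all edges ending at one vertex. So it comes from maximal level.

(2) By \eqref{improved}, each $v\in T^*$ contributes $1-\psi(v)\alpha_v^{-1}$. If $v\nmid\fn$, the stabilization contributes a second factor $1-\alpha_v^{-1}$.

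(3) Let $k$ be a completion above $v$ of the field of definition of $[g_n]$. Raising the conductor at $v$ alone gives totally ramified extensions $k_j/k$ of degree $\N v^j$. The image of $c_n$ in $H^1(k,M_n^-)$ is the corestriction of the image of a Kummer class over $k_j$. Such images are torsion, since $M_n^-$ has Hodge--Tate weight $0$. Inertia acts on $M_n^-$ through a finite group, so the image of $G_{k_j}$ in ${\rm Aut}(M_n^-)$ is constant for large $j$. The finite groups $H^1(k_j,M_n^-)_{\rm tors}$ then stabilize, and corestriction becomes multiplication by $\N v$. Hence the image of $c_n$ is zero.
\end{proof}

The lift of $\z_T$ in (3) is unique, since $\M_T^-\otimes\chi$ has no invariants. We denote it by $\z_T^+$.

\subsection{The indefinite integrals}

For a continuous character $\alpha$ of $F_v^\times$, let $\mathcal P(\alpha)$ be the space of continuous functions $\Phi$ on $F_v^2\setminus0$ with $\Phi(cz)=\alpha(c)^2\Phi(z)$. The group ${\rm PGL}_2(F_v)$ acts by $(g\Phi)(z)=\alpha(\det g)\Phi(g^{-1}z)$. The function $\Phi_0(x,y)=\alpha(y)^2\mathbf 1_{\cO_v}(x/y)$ satisfies $\sum_{b\bmod a}\mat ab01\Phi_0=\alpha(a)\Phi_0$. Directly from the definitions,
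\begin{equation}\label{PhiK}
\lim_n\ \alpha(\varpi)^{-n}\sum_{h\in\cO_{K,v}^\times/\cO_{(n)}^\times}hg_n\Phi_0=\Phi_K:=(\alpha\circ\N)\cdot\mathbf 1_{F_v^\times\cO_{K,v}^\times}.
\end{equation}

For the rest of this section let $v\in E\setminus T$, $T'=T\cup v$ and $\lambda\in\fw_v$. The substitution $a\mapsto\exp(\ep\lambda(a))$ on $\cO_v^\times$ defines $R_{T'}\to R_T[[\ep]]$. We write $\partial_\lambda$ for the coefficient of $\ep$. Then $\bl=\partial_\lambda\ba_v:F_v^\times\to R_T$ is a homomorphism, linear in $\lambda$ and equal to $\lambda$ on units. The next proposition is a version in families of \cite[Theorem 1.2]{Is}.

\begin{prop}\label{lawA}
Suppose that $v$ is inert in $K$ and $T$ is indefinite. Over $K_v$, the module $\M_T$ is an extension of $R_T$ by $\M_T^+\cong R_T(1)$. The class $\loc_v\z_T$ lifts to $H^1(K_v,\M_T^+)$. For a lift $z^+$, the element $\bl(\N z^+)$ does not depend on the lift, and
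\[
\partial_\lambda\z_{T'}\sim\bl(\N z^+),
\]
with a unit independent of $\lambda$.
\end{prop}
\begin{proof}
Let $B$ be the definite algebra attached to $T'$, let $\Gamma=B^\times/F^\times$, and let $\mathcal H$ be the $v$-adic upper half plane. By the Cerednik--Drinfeld theorem (\cite{BZ}, \cite[\S1]{Ne2}),
\[
X_{T,n}\otimes K_v=\Gamma\backslash(\mathcal H\times\Z/2\times G^v/\Sigma_n^v).
\]
The edges of the dual graph form the Shimura set of $B$ with Iwahori level at $v$. So $J_n=(\mathbb G_m\otimes Y_n)/\Pi_n$, where $Y_n$ is the free group on this set modulo the classes from maximal level. The monodromy form is the quotient of the form for which the edges are orthonormal. By Proposition \ref{hida}(2) we obtain a map $(\M_{T'}/I_v)(1)\to\M_T$, sending a normalized basis to a lift of $\pm y_v$. Its image is $\M_T^+$. Kummer classes of $J_n(K_v)$ lift to $\widehat{K_v^\times}\otimes Y_n$, so $z^+$ exists by compactness.

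Let $\mathcal A$ be an artinian quotient of $R_T$. A basis of $\M_{T'}$ defines a bounded continuous eigenform $\varphi:\Gamma\backslash G\to\mathcal A[\ep]/\ep^2$. For $b\in G^v$ there is a continuous linear form $\mu_b$ on $\mathcal P(\ba_v)$ with $\mu_b(g\Phi_0)=\varphi(gb)$. Indeed, modulo a power of $p$, every function is a combination of translates of $\Phi_0$ supported on small disjoint balls, and the $U_a$-relations give compatibility with subdivision. We have $\mu_{\gamma b}(\gamma\Phi)=\mu_b(\Phi)$ for $\gamma\in\Gamma$. Modulo $\ep$, the form $\mu_b$ is a measure $\overline\mu_b$ on $\mathbb P^1(F_v)$ of total mass zero.

For $\tau\in\mathcal H(K_v)$ put
\[
\Phi_\tau(x,y)=\ba_v\Bigl(\N(x-\tau y)\,\frac{\vartheta-\overline\vartheta}{\tau-\overline\tau}\Bigr),\qquad \mathcal I(\tau,b)=\mu_b(\Phi_\tau).
\]
One has $g\Phi_\tau=\Phi_{g\tau}$, so the indefinite integral $\mathcal I$ is $\Gamma$-invariant. Since $\ba_v=1+\ep\bl$,
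\[
\mathcal I(\tau,b)-\mathcal I(\tau',b)=\ep\int_{\mathbb P^1(F_v)}\bl\Bigl(\N\frac{t-\tau}{t-\tau'}\Bigr)d\overline\mu_b(t).
\]
By the Manin--Drinfeld theorem \cite[Theorem 2.5]{Das}, the multiplicative integral of $(t-\tau)/(t-\tau')$ against the universal $Y_n$-valued measure lifts the class of $(\tau)-(\tau')$ to $K_v^\times\otimes Y_n$. Modulo any power of $p$, our functions factor through a finite level $n$. There, the value of $\mathcal I$ on a divisor of degree zero is $\pm\ep((\bl\circ\N)\otimes\varphi)$ applied to any lift of its class. In particular the periods are killed.

Finally, $\tau_0=-1/\vartheta$ is fixed by $K_v^\times$, and $\Phi_{\tau_0}=\Phi_K$. The cycle $Z_{T,n}$ is supported at the points $(\tau_0,0,hg_n)$, up to the changes of base point described in Section \ref{cycles}. By \eqref{PhiK}, $\z_{T'}=\lim U^{-n}\mathcal I(Z_{T,n})$. Apply the preceding paragraph to $\mathsf tZ_{T,n}$, and pass to the limit in $n$ and $\mathcal A$.
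\end{proof}

\subsection{Heegner cycles at an exceptional prime}

\begin{prop}\label{lawB}
Suppose that $v$ is inert in $K$ and $T$ is definite. Then the reduction of $\z_{T'}^+$ modulo $I_v$, an element of $\widehat{K_v^\times}\otimes R_T$, satisfies
\[
\ord(\z_{T'}^+\bmod I_v)\sim\z_T .
\]
\end{prop}
\begin{proof}
Let $X'_m$ be the curve attached to $T'$ with level $\Sigma_m$ away from $v$ and Iwahori level at $v$. It has a regular semistable model. The special fibre consists of two copies of a smooth curve crossing at the supersingular points, and these points form the set $X_{T,m}$, compatibly with $G^v$ (\cite{Car}, \cite[\S1]{Ne2}). The cocharacter group $Y_m$ of the toric part of the Jacobian is thus $\Z[X_{T,m}]$ modulo Eisenstein classes. As in the previous proof, we obtain an isomorphism $\M_T(1)\cong\M_{T'}^+/I_v$ respecting normalized bases.

The points $[hg_n]$ are defined over a totally ramified extension $k_n/K_v$ of degree $\rho_n=(\N v+1)\N v^{n-1}$, with group $\cO_{K,v}^\times/\cO_{(n)}^\times$. So $Z_{T',n}={\rm Tr}_{k_n/K_v}W_n$, where $W_n$ is the sum over $h$ away from $v$. For $n\ge m$, these points reduce to crossing points of $X'_m$. Inertia does not change the reduction, so the reduced base point is fixed by $K^\times$ acting away from $v$. Hence $W_n$ reduces to the image of $Z_{T,n}$, up to a change of base point.

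The formal module of $[hg_n]$ is a quasi-canonical lifting of level $n$. Its deformation parameter is a uniformizer of $k_n^{\rm nr}$ \cite[Proposition 5.3]{Gr}. Near the crossing point, with equation $xy=\varpi$, this parameter lies in the ideal $(x,y)$. So one of $x,y$ is a uniformizer at our point. In other words, the point retracts to the dual graph at distance $1/\rho_n$ from one end of its edge. By $G^v$-equivariance, this end lies on the same copy of the curve for all $h$. We pass to a subsequence of even $n$ along which this copy and the change of base point are constant.

By Lemma \ref{basic}(3), the Kummer class of $U^{-n}\mathbf e\,\mathsf tW_n$ has a lift $w_n\in H^1(k_n,M_n^+)$. By compactness, along a further subsequence, $\cores w_n$ converges at each finite level. By uniqueness of the lift, the limit localizes to $\mathsf t\z_{T'}^+$.

Fix $m$ and project to the maximal quotient of ${\rm Jac}(X'_m)$ with toric reduction. Its cocharacter space is $Y_m\otimes\Q$, and $U_{\varpi_v}^2=1$ on it. The Abel--Jacobi map commutes with retraction to the dual graph \cite{BR}. Therefore
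\[
\ord_{K_v}(\cores w_n)=\ord_{k_n}(w_n)\equiv\pm U^{-n}\mathbf e\,\mathsf tZ_{T,n}\quad\text{in }Y_m\otimes L,
\]
modulo the $k_n$-valuations of the periods. These lie in $\rho_n$ times a fixed lattice. Letting $n\to\infty$ gives the required equality at each level $m$. By the first paragraph, some Hecke operator that is non-zero at $x_0$ carries the limit of the $+$ parts for the $X'_m$ into $\varprojlim\mathbf e(Y_m\otimes\cO)(1)$. The $Y_m$ are torsion free, so the equality passes to the limit and to $\M_T$.
\end{proof}

If $v=w\overline w$ splits in $K$, let $\pi_w$ generate a positive power of $w$, and put $u_K=\pi_w/\overline\pi_w\in K_w^\times=F_v^\times$.

\begin{prop}\label{lawC}
Suppose that $v$ splits in $K$, that $\psi=1$ and that $T$ is indefinite. Suppose also $\lambda(u_K)\ne0$. Then $\loc_w\z_T$ has a lift $z^+\in H^1(F_v,\M_{T'}^+/I_v)$, and $\bl(z^+)$ does not depend on the lift. Over $R_T[[\ep]]$, the class $\z_{T'}^+$ at $w$ is divisible by $\ep$, and the reduction $z'$ of $\z_{T'}^+/\ep$ satisfies
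\[
\ord(z')=\pm\bl(z^+).
\]
\end{prop}
\begin{proof}
Here $\M_T=\M_{T'}/I_v$. Let $\mathbf q\in\widehat{F_v^\times}\otimes R_T$ be its extension class. Then $\ord\mathbf q$ is a unit, and $\bl(\mathbf q)=0$ by \eqref{obs}. This gives the independence of the lift, and shows that $\bl$ reduces to $\lambda$.

The group $\iota(\cO_v^\times)$ embeds as an open subgroup in the Galois group of the ring class tower of conductor $v^\infty$. So $\lambda|_{\cO_v^\times}$ extends uniquely to a homomorphism $\mu$ on that Galois group, and $\mu_v=\mu\circ\iota$ kills $u_K$. Hence
\[
\mu_v-\bl=\mathcal L\cdot\ord,\qquad \mathcal L=-\bl(u_K)/\ord(u_K)\in R_T^\times .
\]
Work over $R_T[[\ep,\ep']]$, with $\mathfrak a=(\ep,\ep')$, and put $\xi=\exp(\ep'\mu)$. We claim that $\z_{T'}(\xi)$ vanishes modulo $\mathfrak a$ and that its linear term is
\begin{equation}\label{linterm}
\ep'\mathcal L\,\z_T\in H^1(K,\M_T)\otimes\mathfrak a/\mathfrak a^2 .
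\end{equation}
It suffices to check this on the two lines $\ep'=\mp\ep$. We may also restrict to $K^{\rm ab}$, since $H^0(K^{\rm ab},V)=0$.

On $\ep'=-\ep$ the character $\xi_v\ba_v$ is unramified. By \eqref{improved}, $\z_{T'}(\xi)$ is the product of
$1-(\xi_v\ba_v)(\varpi)^{-1}\equiv-\ep\mathcal L\pmod{\ep^2}$
and a class reducing to $\z_T$. This agrees with \eqref{linterm}.

On $\ep'=\ep$ we use the conjugation $j=\mat{-1}011$ of $K_v$. It satisfies $j\iota(a)=\iota(a^{-1})j$ and $[jg_n]=U_{-1}[g_n]$, and $\ba_v(-1)=1$. Translating \eqref{improved} by $j$ gives the factor $1-(\xi_v^{-1}\ba_v)(\varpi)^{-1}\equiv-\ep\mathcal L$, now with base point $[j]$. The balls $j\cO_v$ and $\iota(\varpi)\cO_v$ are complementary in $\mathbb P^1(F_v)$. So at Iwahori level $[j]$ and $[\iota(\varpi)]$ are exchanged by the Atkin--Lehner involution, which acts by $-1$. The remaining class thus reduces to $-\z_T$. This proves \eqref{linterm}.

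Now let $y$ be the lift of $\loc_w\z_{T'}(\xi)$ to $\M_{T'}^+\otimes\xi$. Modulo $\mathfrak a^2$, the character of this module is $(1-\ep\bl\pm\ep'\mu_v)(1)$. The reduction of $y$ modulo $\mathfrak a$ dies in $H^1(F_v,\M_T)$, so it is a multiple of $\mathbf q$. It is killed by $\mu_v$, by \eqref{obs}. Since $\mu_v(\mathbf q)=\mathcal L\ord\mathbf q$ is a unit, this reduction is zero.

Let $\ep z'+\ep'z''$ be the linear term of $y$. On each line through the origin, divide $y$ by the parameter and apply \eqref{obs}. We obtain
\[
(-\ep\bl\pm\ep'\mu_v)(\ep z'+\ep'z'')=0,\qquad\text{hence}\qquad \mu_v(z')=\pm\bl(z'').
\]
By \eqref{linterm}, $z'$ is a multiple of $\mathbf q$, so $\mu_v(z')=\mathcal L\ord z'$. Also by \eqref{linterm}, $z^+=\mathcal L^{-1}z''$ lifts $\loc_w\z_T$. Dividing by $\mathcal L$ finishes the proof.
\end{proof}

In the situations of Propositions \ref{lawA} and \ref{lawC}, with $w$ a prime above $v$, we put
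\[
\log_\lambda\z_T=[K_w:F_v]^{-1}\,\bl(\N_{K_w/F_v}z^+)\in R_T .
\]
In both cases $\bl$ kills the periods, so it reduces to $\lambda\in\fw_v$. Once $z^+$ exists, this definition makes sense for all $\lambda$ and is linear in $\lambda$.

\section{Main results}

From now on we assume $\epsilon_f=(-1)^e$.

\subsection{Heegner cycles and complex $L$-values}

In the definite case put $i=0$ and $\|z\|=z^2$. In the indefinite case put $i=1$ and $\|z\|=2\langle z,z\rangle$, the height over $K$. Let $\Delta_K$ be the absolute value of the discriminant of $K$. If all primes of $T$ split in $K$, the explicit Waldspurger and Gross--Zagier formulae \cite[Theorems 1.5 and 1.10]{CST} read
\begin{equation}\label{explicit}
\|\varphi^\circ(Z^\circ)\|=C_f\,\Delta_K^{1/2}\,L^{(i)}(1,f/K,\chi).
\end{equation}
The constant $C_f\ne0$ depends only on $f$ and $\fr$, and is the same in both cases. The unit index in \cite{CST} disappears because our level is neat.

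The algebra $\mathbb B_E$ is split at all finite primes, so $M_E$ does not depend on $(\psi,\eta)$. The set $E$ is definite exactly when $d$ is even. The \emph{Hida family} $\mathcal X$ is the irreducible component of ${\rm Spec}\,\mathbf T$ through $x_0$, for $T=E$. Its completed local ring at $x_0$ is $R_E$. We freely shrink $\mathcal X$ to a Zariski neighbourhood of $x_0$, on which $M_E$ is locally free.

Call $x\in\mathcal X$ \emph{wild} if, for all $v\in S$, the specialization $\alpha_{x,v}$ of $\ba_v$ has finite order on $\cO_v^\times$ and $\alpha_{x,v}^2$ is ramified. Wild points are Zariski dense. By control, each gives a newform $f_x$ of parallel weight $2$ and trivial character, with the same level and Atkin--Lehner signs as $f$ away from $S$.

Fix an additive character $\Psi$ of $F_v$ of conductor $\cO_v$. For a smooth character $\beta$ of $F_v^\times$ let $\mathcal G(\beta)=\sum_{n\in\Z}\int_{\varpi^n\cO_v^\times}\beta(a)\Psi(a)\,da$. This is a Gauss sum for ramified $\beta$. For unramified $\beta$ it is $(1-\beta(\varpi)^{-1})/(1-\beta(\varpi)\N v^{-1})$. Put
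\[
L^*(x,\psi)=\prod_{v\in S}\mathcal G(\alpha_{x,v}\psi_v)\cdot L^S(1,f_x,\psi),
\]
where $L^S$ omits the Euler factors at $S$.

\begin{prop}\label{wild}
Let $x$ be wild and let $\delta_v=\vartheta-\overline\vartheta\in\cO_{K,v}^\times$. There is a constant $C_x$, independent of the admissible pair, such that
\[
\|\z_E(x)\|=C_x\Delta_K^{1/2}\,(L^S)^{(i)}(1,f_x/K,\chi)\prod_{v\in S}\alpha_{x,v}(\N\delta_v)\,\mathcal G(\alpha_{x,v}\psi_v)\,\mathcal G(\alpha_{x,v}\eta_v).
\]
\end{prop}
\begin{proof}
For $v\in S$ write $\alpha=\alpha_{x,v}$. The local component of $f_x$ is the smooth part of $\mathcal P(\alpha)$, and $\Phi_0$ spans its ordinary line. By \eqref{PhiK}, $\z_E(x)$ is the toric sum of the vector whose components at $S$ are $\Phi_K$ and whose other components are new. The formulae of \cite{Wa} and \cite{YZZ} express toric periods as products of local integrals. They give
\[
\|\z_E(x)\|=C'_x\Delta_K^{1/2}(L^S)^{(i)}(1,f_x/K,\chi)\prod_{v\in S}L(1,\psi_v\eta_v)\sum_{h\in K_v^\times/F_v^\times\cO_{K,v}^\times}\chi(h)\{h\Phi_K,\Phi_K\},
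\]
for fixed invariant bilinear pairings $\{\ ,\ \}$. The factor $\Delta_K^{1/2}$ comes from the Tamagawa volume of $\widehat{\cO}_K^\times/\widehat\cO_F^\times$. The constant $C'_x$ is independent of the pair, because the local data at the other primes dividing $p\fn\fr$ are.

Since $\alpha^2$ is ramified, a smooth $\Phi\in\mathcal P(\alpha)$ extends uniquely to a homogeneous distribution on $F_v^2$. Let $\widehat\Phi$ be its Fourier transform for the kernel $\Psi(\det(z,z'))$. We may take $\{\Phi,\Phi'\}$ to be the integral of $\widehat\Phi\Phi'$ over the primitive vectors of $\cO_v^2$.

Now $\sum_h\chi(h)h\Phi_K=(\alpha\psi_v)\circ\N$ on $K_v^\times$, and $\det(z,z')={\rm Tr}(z\overline{z'}/\delta_v)$. The Fourier transform of this sum at $z\in\cO_{K,v}^\times$ is therefore $\alpha(\N\delta_v/\N z)$ times the Gauss integral of $(\alpha\psi_v)\circ\N$ over $K_v$. By the Hasse--Davenport relation, that integral is $\mathcal G(\alpha\psi_v)\mathcal G(\alpha\eta_v)$. Multiply by $\Phi_K$ and integrate. As ${\rm vol}(\cO_{K,v}^\times)L(1,\psi_v\eta_v)=1-\N v^{-1}$, the proposition follows.
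\end{proof}

\subsection{$p$-adic $L$-functions of Hilbert modular forms}

A quadratic character $\psi$ unramified at $\fn$ multiplies the sign of $f$ by $\psi_\infty(-1)\psi(\fn)$. By (FH) we may therefore fix a totally even quadratic character $\psi_0$ with $L(1,f,\psi_0)\ne0$, with $\psi_0(v)=-1$ for $v\in E$, and trivial at the other primes dividing $p\fn\fr$. Then
\begin{equation}\label{psi0}
L^*(x_0,\psi_0)=2^e\,\cE\,L(1,f,\psi_0)\ne0 .
\end{equation}
The periods in a $p$-adic $L$-function are shared by all totally even twists. We need this property only for $1$ and $\psi_0$.

\begin{defn}\label{defLp}
A \emph{central $p$-adic $L$-function} is a function $L_p$ on $\mathcal X$, regular at $x_0$, for which there are a second such function $L_p^{\psi_0}$, a constant $c\ne0$ and periods $\Omega_x\in\mathbb C^\times$ satisfying
\[
L_p(x)=L^*(x,1)/\Omega_x,\qquad L_p^{\psi_0}(x)=c\,L^*(x,\psi_0)/\Omega_x
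\]
at $x_0$ and at all wild points of a Zariski neighbourhood of $x_0$. We put $\Omega_f=\Omega_{x_0}$.
\end{defn}

The product $\Omega_fL_p$ is determined up to a unit with value $1$ at $x_0$. So its leading term is independent of the periods.

\begin{rmk}
If $S$ contains all primes above $p$, such functions are supplied by \cite[Theorem A]{Di2}, applied to the pairs $(1,\eta)$ and $(\psi_0,\eta)$ chosen below. One absorbs $L^*(x,\eta)$ and the adjoint $L$-value into $\Omega_x$. These functions also interpolate the central values in higher weight. Comparing the ratios $L_p/L_p^{\psi_0}$ in parallel weights, one sees that our formulae apply to the function $L_p(k/2,k)$ of \cite{BD3}, \cite{Mo1}, \cite{Is}, with its own period. For general $S$, existence follows from \eqref{square} below, by taking $L_p^{\psi_0}=1$.
\end{rmk}

Fix $v\in E$ and put $E_0=E\setminus v$. Choose $\eta$ such that $(\psi_0,\eta)$ is admissible and
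\[
\eta(v')=-1\ \ (v'\in E_0),\qquad\eta(v)=(-1)^{d+1},\qquad L(1,f,\eta)\ne0 .
\]
The sign of this twist is $(-1)^{e+d+(e-1)+(d+1)}=1$, so (FH) gives infinitely many choices. We write $K,\z_T$ for the objects attached to $(1,\eta)$, and $K',\z'_T$ for those attached to $(\psi_0,\eta)$. The primes of $E_0$ are inert in $K$ and split in $K'$. The same holds for $v$ if $d$ is even, and the opposite if $d$ is odd. For the pair $(1,\eta)$, a subset $T\subset E_0$ is definite exactly when $\#T\equiv e\pmod2$.

If $d$ is odd, we choose $\eta$ so that $u_K\notin Lq_v$. This excludes at most one field. Indeed, if $u_{K_1}$ and $u_{K_2}$ both lie in $Lq_v$, comparing valuations shows that they have a common non-zero power in $F_v^\times$. If $K_1\neq K_2$, this power lies in $F$ and has norm $1$, so it is $\pm1$. This is impossible, as its valuation is non-zero.

Put $C_K=C_f\Delta_K^{1/2}L(1,f,\eta)\neq0$.

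\begin{thm}\label{family}
There is a unit $u\in R_{E_0}$ with $u(x_0)=2^{2-e}/(\cE\,\Omega_fC_K)$ such that
\[
L_p\equiv u\cdot(\log_{\lambda_v}\z_{E_0})^2\pmod{I_v^3}.
\]
\end{thm}
\begin{proof}
We construct a function $\theta$ on $\mathcal X$, regular at $x_0$ and lying in $I_v$, with two properties. First, at the wild points near $x_0$ we have $L^*(x,\psi_0)\neq0$ and
\begin{equation}\label{square}
\theta(x)^2=u_0(x)\,(\Delta_K/\Delta_{K'})^{1/2}\,L^*(x,1)/L^*(x,\psi_0).
\end{equation}
Here $u_0=\prod_{v'\in S}\ba_{v'}(\N\delta_{v'}/\N\delta'_{v'})$ has value $1$ at $x_0$. Second, for generic $\lambda\in\fw_v$,
\begin{equation}\label{deriv}
\partial_\lambda\theta=\pm\mathbf b^{-1}\log_\lambda\z_{E_0},\qquad
\mathbf b(x_0)^2=4^{e-1}\cE^2C_f\Delta_{K'}^{1/2}L(1,f,\psi_0)L(1,f,\eta),
\end{equation}
with $\mathbf b\in R_{E_0}^\times$ independent of $\lambda$.

These properties suffice. By density, \eqref{square} gives $L_p=c^{-1}u_0^{-1}(\Delta_{K'}/\Delta_K)^{1/2}L_p^{\psi_0}\theta^2$. The square of \eqref{deriv} is a polynomial identity in $\lambda$, so it holds for all $\lambda$. The value of $u(x_0)$ then follows from \eqref{psi0}.

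\emph{Even degree.} By Lemma \ref{basic}(2) and \eqref{explicit}, $\z'_E$ is a unit, and $\z'_E/2$ has the value required of $\mathbf b$. Put $\theta=\z_E/\z'_E$. It lies in $I_v$ by Lemma \ref{basic}(1). Proposition \ref{wild} gives \eqref{square}, and Proposition \ref{lawA} gives \eqref{deriv}.

\emph{Odd degree.} Now $\z_E$ and $\z'_E$ are cohomology classes, and we restrict both to $KK'$. Its completion above $w\mid v$ is the unramified quadratic extension $k=K'_v$ of $F_v$. For the pair $(\psi_0,\eta)$ the set $E_0$ is definite. By Proposition \ref{lawB},
\[
\mathbf b:=\ord(\z_E'^{+}\bmod I_v)\sim\z'_{E_0}.
\]
By Lemma \ref{basic}(2) and \eqref{explicit}, $\mathbf b$ is a unit with the value in \eqref{deriv}. The map $H^1(k,\M_E^+)\to H^1(k,\M_E)$ is injective, so $\loc\z'_E\ne0$. Since $H^0(k,V)=H^2(k,V)=0$, the module $H^1(k,M_E)$ is locally free near $x_0$ and commutes with specialization. Thus $\loc\z'_E(x)\ne0$ for all wild $x$ outside a proper closed subset.

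Let $x$ be such a point. At the primes of $S$, the local root numbers of $f_x$ and of its twists by $\psi_0$ and $\eta$ are $\alpha_{x,v'}(-1)=1$. Elsewhere they agree with those for $f$. So $f_x$ and $f_x\otimes\psi_0$ have sign $+1$, while $f_x\otimes\eta$ has sign $-1$.

The Heegner point $\z'_E(x)$ is non-zero. The Gross--Zagier formula gives
\[
L(1,f_x,\psi_0)\,L'(1,f_x,\eta)\ne0 .
\]
By (KL), the $\psi_0$-part of the Mordell--Weil group of $f_x$ is zero, and the $\eta$-part is a line. So $\z'_E(x)$ spans this line and has non-zero height. If $\z_E(x)\ne0$, then likewise $L(1,f_x)\ne0$, and $\z_E(x)$ lies on the same line.

By density, $\loc\z_E=\theta\loc\z'_E$ for a rational function $\theta$ on $\mathcal X$. Hence $\z_E^+=\theta\,\z_E'^{+}$. The cohomology of $\M_E^+$ is computed by a minimal free complex in degrees $1$ and $2$. The vector $\z_E'^{+}$ in its first term is unimodular, because $\mathbf b$ is a unit. So $\theta$ is regular at $x_0$. Unimodularity also shows that $\z_E'^{+}(x)\neq 0$ throughout a neighbourhood of $x_0$. At wild points $\M_E^-$ specializes to a module without $G_k$-invariants, so $\loc\z'_E(x)\ne0$ at every wild point of this neighbourhood.

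At these points $\z_E(x)=\theta(x)\z'_E(x)$ holds in the Mordell--Weil group. Take heights and apply Proposition \ref{wild}. The factor $L'(1,f_x,\eta)$ cancels, and we obtain \eqref{square}.

Finally, $\lambda(u_K)\ne0$ for generic $\lambda\in\fw_v$, by the choice of $K$. Apply Proposition \ref{lawC} to the identity $\z_E^+=\theta\,\z_E'^{+}$. It gives $\theta\in I_v$ and $\mathbf b\,\partial_\lambda\theta=\pm\log_\lambda\z_{E_0}$.
\end{proof}

\subsection{Proof of the main theorems}

We keep $v$, $E_0$ and the pair $(1,\eta)$. Fix non-zero $\lambda_w\in\fw_w$ for all $w\in E$. For $T\subset E_0$ put $\mathcal A_T=L[[\ep_w:w\in T]]$ and $\ep_T=\prod_{w\in T}\ep_w$. Map $R_T$ to $\mathcal A_T$ by $a\mapsto\exp(\ep_w\lambda_w(a))$ on $\cO_w^\times$ for $w\in T$, and trivially at $S\setminus E$.

\begin{prop}\label{system}
Over $\mathcal A_T$, the element $\z_T$ is uniquely divisible by $\ep_T$. Denote the constant term of the quotient by $\Theta_T\in L$ if $T$ is definite, and by $\kappa_T\in H^1(K,V)$ otherwise. Then $\kappa_T$ lies in $\Sel^E\subset H^1(F,V)$, it is in $H^1_f$ at the primes of $E\setminus T$, and
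\begin{align*}
\sg_w\kappa_T&=\pm\Theta_{T\setminus w}\lambda_w,\qquad (s_w\lambda_w,\kappa_T)_w=0&&(w\in T),\\
2\lambda_w(\kappa_T)&=\pm\Theta_{T\cup w}&&(w\in E_0\setminus T).
\end{align*}
\end{prop}
\begin{proof}
Since $H^0(K,V)=0$, the functor $H^1(K,\M_T\otimes-)$ is left exact. So divisibility follows from Lemma \ref{basic}(1). Write $\z_T=\ep_T\boldsymbol\kappa$. We examine $\kappa_T$ at the primes above each finite place $w$ of $F$. If $w\nmid p$, the local cohomology of $V$ vanishes.

Suppose $w\mid p$ and $w\notin S$. The level at $w$ is fixed, so all $J_n$ become semistable over one finite extension of $F_w$. Consider the extension of Galois modules defined by $\z_T$ over an artinian quotient of $\mathcal A_T$. It has a lattice whose finite quotients are quotients of Kummer extensions for the $J_n$. These are semistable with weights in $\{0,1\}$. By Liu's theorem \cite{Li}, a lattice all of whose finite quotients are torsion semistable with bounded weights is semistable. The extension defined by $\kappa_T$ is a subrepresentation of one of these extensions. So $\kappa_T$ lies in $H^1_g=H^1_f$.

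Suppose $w\in S\setminus E$. Then $H^0(F_w,V^-)=0$, so $H^1(F_w,\M_T^-\otimes\mathcal A_T)$ is torsion free. By Lemma \ref{basic}(3), $\kappa_T$ comes from $H^1(F_w,V^+)=H^1_f(F_w,V)$. The same argument applies to the $\eta$-component of $\kappa_T$ at $w\in T$, since $\eta(w)=-1$.

Suppose $w\in E\setminus T$. By Proposition \ref{lawA} or \ref{lawC}, $\z_T$ lifts to $\M_T^+$. The quotient has trivial action, so its $H^1$ is torsion free, and $\boldsymbol\kappa$ lifts as well. Thus $\kappa_T\in H^1_f$ above $w$.

It follows that the $\eta$-component of $\kappa_T$ lies in $H^1_f(F,V\otimes\eta)$, which is zero by (KL). So $\kappa_T\in\Sel^E$. Moreover, for $w\in E\setminus T$,
\begin{equation}\label{loglead}
\log_{\lambda_w}\z_T=\ep_T\bigl(\pm\lambda_w(\kappa_T)+\text{higher terms}\bigr).
\end{equation}
With Proposition \ref{lawA}, this gives the last formula of the statement.

Suppose finally $w\in T$. For $w'\ne w$, the module $\M_T^-\otimes\mathcal A_T/\ep_{w'}$ has no invariants, as $\lambda_w\ne0$. So $H^1(K_w,\M_T^-\otimes\mathcal A_T)$ has no $\ep_{w'}$-torsion. Hence $\ep_w\boldsymbol\kappa$ has a lift $z$ to $\M_T^+\otimes\mathcal A_T$, and $\z_T^+=\ep_{T\setminus w}z$ by uniqueness. By Proposition \ref{lawB}, the constant term of $z$ has valuation $\pm\Theta_{T\setminus w}$. Set the other variables to zero and apply $\frac12\cores_{K_w/F_w}$, which preserves valuations. Lemma \ref{local} gives the first two formulae.
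\end{proof}

\begin{thm}\label{main}
Suppose $\epsilon_f=(-1)^e$, and let $r=\ord_{s=1}L(s,f)$. Then $L_p\in\prod_{v\in E}I_v^2$. Let $Q$ be its homogeneous part of degree $2e$.
\begin{enumerate}
\item If $r\le1$, then $Q(\lambda)=\cE\,\dfrac{L^{(r)}(1,f)}{\Omega_f\Reg}\,\Pf(\lambda)^2$.
\item If $e=1$ and $r>1$, then $Q=0$.
\item If $E=\{\fp\}$ and $r=1$, then $Q(\log_p\circ\sigma)\ne0$ for every embedding $\sigma$ above $\fp$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{family} gives $L_p\in I_v^2$ for each $v\in E$. These ideals involve disjoint sets of variables, so $L_p$ lies in their product. Thus $Q$ is quadratic in each $\lambda_v$ with $v\in E$ and independent of the other variables. We may assume all these $\lambda_v$ non-zero.

For a choice of $v$, with its field $K$, put $\Theta_E=2\lambda_v(\kappa_{E_0})$. Theorem \ref{family} and \eqref{loglead} give
\begin{equation}\label{Qformula}
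Q(\lambda)=\frac{\Theta_E^2}{2^e\,\cE\,\Omega_fC_K}.
\end{equation}
By Lemma \ref{basic}(2) and \eqref{explicit},
\begin{equation}\label{bottom}
\Theta_\emptyset^2=\cE^2C_KL(1,f)\quad(e\text{ even}),\qquad
2\langle\kappa_\emptyset,\kappa_\emptyset\rangle=\cE^2C_KL'(1,f)\quad(e\text{ odd}),
\end{equation}
where $\kappa_\emptyset$ is a multiple of a Heegner point. If $e=1$ and $r>1$, this point has height zero, so it vanishes. This proves (2).

For (1), we have $\dim\Sel=r$ by (KL). By \eqref{Qformula}, it suffices to prove, for some choice of $v$, the case $T=E$ of
\begin{equation}\label{induct}
\Theta_T^2=2^{\#T}\,\cE^2C_K\,\frac{L^{(r)}(1,f)}{\Reg}\,\Pf_T^2 .
\end{equation}
For $\#T=r$ this follows from \eqref{bottom}. Indeed, if $r=1$, then $\kappa_\emptyset$ is a multiple of $P$, and $\Theta_{\{w\}}=\pm2\lambda_w(\kappa_\emptyset)$. This already settles the case $e=1$.

Let $e\ge2$. By Proposition \ref{system}, $\kappa_T$ is a $T$-class. If $Q(\lambda)\ne0$, then \eqref{Qformula}, for all choices of $v$, shows that the hypothesis of Lemma \ref{linear}(2) holds. So $\Pf_E=0$ implies $Q(\lambda)=0$, and we may assume $\Pf_E\ne0$.

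The Pfaffian $\Pf_T$ is homogeneous of degree $(\#T-r)/2$ in the entries $\omega(\lambda_w,\lambda_{w'})$. By Euler's identity, if $\Pf_T\ne0$ and $\#T>r$, then $\Pf_{T\setminus\{w,w'\}}\ne0$ for some $w,w'\in T$. We thus descend from $E$ to a set of size $r$, removing two primes at a time, through non-zero Pfaffians. Choose $v$ to be one of the first two primes removed. At each step apply Lemma \ref{linear}(1) to $\kappa_{T\setminus w}$, with $w=v$ at the first step. It gives
\[
\Theta_T\Pf_{T\setminus\{w,w'\}}=\pm2\,\Theta_{T\setminus\{w,w'\}}\Pf_T .
\]
So \eqref{induct} propagates up the chain to $E$.

For (3), the logarithm attached to $\log_p\circ\sigma$ is the integral of a non-zero invariant differential on $A\otimes_{F,\sigma}\overline\Q_p$ in the $f$-eigenline. This line is defined over $\overline\Q$. By \cite[Theorem 1.1]{BSW}, if an abelian variety over $\overline\Q$ has multiplication by a totally real field of degree equal to its dimension, then the $p$-adic logarithm of a non-torsion algebraic point is non-zero for every non-zero eigendifferential. So (3) follows from (1).
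\end{proof}

Theorems \ref{A} and \ref{B} are contained in Theorem \ref{main}.

\begin{rmk}\label{example}
Let $E=\{\fp\}$ and $r=1$, and let $\lambda^0\in\fw_\fp$ be $\log_p\circ\N_{F_\fp/\Q_p}$ on units. In parallel weight $k$ we obtain
\[
\frac{d^2}{dk^2}L_p(k/2,k)\Big|_{k=2}=\frac{\cE}{2}\cdot\frac{L'(1,f)}{\Omega_f\langle P,P\rangle}\cdot\lambda^0(P)^2 .
\]
This can be zero. Let $F$ be real quadratic with $p$ inert, and let $A$ be the base change of an elliptic curve over $\Q$ with split multiplicative reduction at $p$. Suppose this curve has analytic rank $0$ and its twist by $F$ has analytic rank $1$. Then the trace of $P$ is torsion, so $\lambda^0(P)=0$. The full Hessian is nevertheless non-zero, by Theorem \ref{main}(3).
\end{rmk}

\end{document}
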